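\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{ass}[theo]{Assumption}
\newtheorem{rem}[theo]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\dd}{\mathrm d}
\newcommand{\us}{\underline s}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\sto}{\stackrel{\mathcal L-(s)}{\longrightarrow}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of the central limit theorem for\\ integrated volatility of volatility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Vetter's stable central limit theorem for the rate-optimal estimator of integrated volatility of volatility. It\^o's formula reduces the estimation error to one stochastic integral, up to a remainder of order $n^{-1/2}$, and an elementary averaging lemma identifies the limit. The proof needs no blocks, no Gaussian approximation of increments and no limit theorem for realised quarticity. It uses only local boundedness of the coefficients, so the original semimartingale condition on the volatility of volatility can be dropped. The same argument covers Vetter's positive estimator.
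\end{abstract}

\section{Introduction}

In a continuous stochastic volatility model, the log price and its spot variance are both It\^o processes,
\begin{align}
X_t&=X_0+\int_0^t\mu_s\,\dd s+\int_0^t\sigma_s\,\dd W_s,\label{X}\\
\sigma_t^2&=\sigma_0^2+\int_0^t\nu_s\,\dd s+\int_0^t\beta_s\,\dd W_s+\int_0^t\eta_s\,\dd W'_s,\label{sig}
\end{align}
where $W$ and $W'$ are independent Brownian motions. The process $\tau^2=\beta^2+\eta^2$ is called the volatility of volatility. As $\sigma^2$ is latent, inference on $\int_0^t\tau_s^2\,\dd s$ has to rely on observations of $X$.

Barndorff-Nielsen and Veraart \cite{BV} obtained a consistent estimator from squared increments of spot variance estimators. Vetter \cite{V} introduced a bias correction and proved a stable central limit theorem with rate $n^{-1/4}$, which is optimal by \cite{H}. His proof divides the sample into big and small blocks and freezes the coefficients on each block. It then bounds several families of approximation errors, computes the variance from moments of Brownian functionals, and passes to a double limit. Much of this work is done in a supplement. A version of the result is Theorem 8.11 of \cite{AJ}. There are extensions to noise and jumps \cite{LLZ}, to several dimensions \cite{KT} and to rough volatility \cite{CHLRS}, and there is a Fourier analogue \cite{TLMM}.

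Our proof has two steps. First, the estimator is a quadratic form in a two-dimensional semimartingale, and It\^o's formula splits it into a diagonal part and an iterated integral. Up to negligible terms, the diagonal part is the target plus the bias correction, with no averaging required. Second, the iterated integral is handled by Jacod's martingale limit theorem \cite{J}, which \cite{V} uses as well. Its conditions all follow from one observation: a process which is centred given the recent past has a small time integral. The three constants in the limiting variance come from a single cubic spline.

Several ingredients are known. Mykland and Zhang \cite{MZ17} write increments of local averages as integrals against a tent function. The work closest to ours in method is that of Stoltenberg, Mykland and Zhang \cite{SMZ}, who derive a martingale central limit theorem for rolling sums of squares of such integrals. They assume that the densities of the brackets are locally continuous in mean square and that the conditional variance converges. Here one of the densities oscillates at the sampling frequency, and convergence of the variance is the main point to be proved. Iterated integrals are used for related statistics in \cite{K,TLMM}, and the identity between fourth powers of increments and the bracket of the realised variance error appears in \cite{MZ12}. Our contribution is to combine these identities with the averaging argument into a complete proof which never freezes $\beta$, $\eta$ or the drifts. Our direct comparison is with the proof in \cite{V}; we have not examined the proofs in \cite{AJ,LLZ,KT}.

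Section \ref{res} states the results and Section \ref{conc} concludes. All proofs are given in full in the Appendix.

\section{Main results}\label{res}

We work on a filtered probability space $(\Omega,\F,(\F_t)_{t\in[0,1]},\mathbb P)$ satisfying the usual conditions, and $X$ is observed at the times $i/n$, $i=0,\dots,n$.

\begin{ass}\label{ass}
Equations \eqref{X} and \eqref{sig} hold, where $B=(W,W')^T$ is a standard $(\F_t)$-Brownian motion. The processes $\mu,\sigma,\nu,\beta,\eta$ are progressively measurable, and their paths are almost surely bounded on $[0,1]$.
\end{ass}

This is weaker than Assumption 2.1 of \cite{V}. There, $\mu$ and $\nu$ are left continuous, which is understood to include local boundedness (see the opening of the appendix of \cite{V}). In addition, $\beta^2$ and $\eta^2$ are continuous It\^o semimartingales, and positivity conditions are imposed.

Set $\Delta_j^nX=X_{j/n}-X_{(j-1)/n}$. For a window length $k_n$, spot variance and spot quarticity are estimated by
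\[
\hat\sigma^2_{i/n}=\frac n{k_n}\sum_{j=1}^{k_n}(\Delta^n_{i+j}X)^2,\qquad
\hat\sigma^4_{i/n}=\frac{n^2}{3k_n}\sum_{j=1}^{k_n}(\Delta^n_{i+j}X)^4,
\]
and the bias-corrected estimator is
\[
\hat R^n_t=\sum_{i=0}^{\lfloor nt\rfloor-2k_n}\Big(\frac3{2k_n}\big(\hat\sigma^2_{(i+k_n)/n}-\hat\sigma^2_{i/n}\big)^2-\frac6{k_n^2}\hat\sigma^4_{i/n}\Big).
\]
We write $\sto$ for $\F$-stable convergence in law, and $\overline W$ for a Brownian motion which is defined on an extension of the space and independent of $\F$. The following result contains the main theorem of \cite{V}, Theorem 2.6 there.

\begin{theo}\label{main}
Suppose that Assumption \ref{ass} holds and that $k_n/\sqrt n\to c\in(0,\infty)$. Then, for every $t\in(0,1]$,
\begin{equation}\label{clt}
\sqrt{\frac n{k_n}}\Big(\hat R^n_t-\int_0^t\tau_s^2\,\dd s\Big)\sto\int_0^t\alpha_s\,\dd\overline W_s,\qquad
\alpha_s^2=\frac{48}{c^4}\sigma_s^8+\frac{12}{c^2}\sigma_s^4\tau_s^2+\frac{151}{70}\tau_s^4 .
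\end{equation}
\end{theo}

\begin{rem}\label{func}
The condition $k_n=c\sqrt n+o(n^{1/4})$ of \cite{V} is not needed, because the bias is never compared with its limit. The proof also shows that \eqref{clt} holds as convergence of processes in $D[0,1]$.
\end{rem}

\begin{rem}
No regularity of $\tau^2$ is required because the windows overlap, so that all interior times receive almost the same total weight. For the role of regularity with non-overlapping windows, and the benefit of averaging over shifts, see \cite[Section 2.2]{L}.
\end{rem}

The other central limit theorem of \cite{V}, Theorem 2.5 there, concerns a positive estimator with a slower rate. For a second sequence $l_n$, let $M_n=\max(k_n,l_n)$, $m_n=\min(k_n,l_n)$ and
\[
\hat T^n_t=\frac{k_n^2}{m_n^2(M_n-m_n/3)}\sum_{i=0}^{\lfloor nt\rfloor-k_n-l_n}\big(\hat\sigma^2_{(i+l_n)/n}-\hat\sigma^2_{i/n}\big)^2 .
\]
The normalisation agrees with that of \cite{V}, since $k_nl_n=m_nM_n$. This result follows as a by-product.

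\begin{theo}\label{pos}
Suppose that Assumption \ref{ass} holds and that $M_n/n$, $m_n/M_n$ and $n^{3/2}M_n^{-3/2}m_n^{-1}$ tend to zero. Then, for every $t\in(0,1]$,
\begin{equation}\label{clt2}
\sqrt{\frac n{M_n}}\Big(\hat T^n_t-\int_0^t\tau_s^2\,\dd s\Big)\sto\sqrt{4/3}\int_0^t\tau_s^2\,\dd\overline W_s .
\end{equation}
\end{theo}

\section{Conclusion}\label{conc}

Both central limit theorems for integrated volatility of volatility follow from It\^o's formula, an averaging lemma and the standard limit theorem for continuous martingales. They hold for all locally bounded coefficients. We have not treated jumps, microstructure noise, or the variance estimators and goodness-of-fit tests of \cite{V}.

\section*{Appendix}
\renewcommand{\thesection}{A}
\setcounter{equation}{0}\setcounter{theo}{0}\setcounter{subsection}{0}

We may assume that all five coefficients are bounded. Indeed, let $T_N$ be the first time at which $|\mu|+|\sigma|+|\nu|+|\beta|+|\eta|$ exceeds $N$, capped at $1$. Set $\mu,\nu,\beta,\eta$ to zero from $T_N$ on, and replace $\sigma_s$ by $\sigma_{s\wedge T_N}1_{\{T_N>0\}}$. This gives a model with bounded coefficients. Neither side of \eqref{clt} or \eqref{clt2} changes on $\{T_N=1\}$, and the probability of this event tends to one as $N\to\infty$.

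We mostly suppress the index $n$, and put $\us=\lfloor ns\rfloor/n$. The notation $Y=O(a_n)$ means that $\|Y\|_p\le C_pa_n$ for every $p<\infty$, uniformly in $n$ and in all time arguments and indices. Such orders multiply, by H\"older's inequality. If $f=O(a_n)$ is progressive and $I\subset[0,1]$ is an interval of length $\delta$, the Burkholder--Davis--Gundy and Minkowski inequalities give
\begin{equation}\label{bdg}
\int_If\,\dd X,\ \int_If\,\dd\sigma^2\ =\ O(a_n\sqrt\delta),\qquad\text{with drift parts }O(a_n\delta).
\end{equation}
For measurable processes $F^n=O(1)$ and a bounded measurable process $F$, we write
\[
F^n\wto F\qquad\text{if}\qquad\E\Big|\int_0^t(F^n_s-F_s)\,\dd s\Big|\to0\quad\text{for all }t\in[0,1],
\]
entrywise for vectors and matrices. The only limit theorem we use is the following special case of \cite[Theorem 2-1]{J}; see also \cite[Theorem IX.7.3]{JS}.

\begin{theo}[Jacod]\label{jac}
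Let $H^n$ be progressive $\mathbb R^2$-valued processes, and let $\alpha$ be bounded and progressive. If $H^n\wto0$ and $|H^n|^2\wto\alpha^2$, then $\int_0^\cdot(H^n_s)^T\dd B_s\sto\int_0^\cdot\alpha_s\,\dd\overline W_s$ as processes.
\end{theo}

The further condition in \cite{J}, on brackets with bounded martingales orthogonal to $B$, is automatic here because these brackets vanish.

We now set up the proof of Theorem \ref{main}. Let $h=k/n$, so that $h$, $1/k$ and $n^{-1/2}$ are of the same order. Define
\[
\xi_s=\frac2h(X_s-X_{\us}),\qquad
Z_t=\begin{pmatrix}\int_0^t\xi_s\,\dd X_s\\ \sigma^2_t\end{pmatrix},\qquad
\Gamma^n_s=\frac{\dd\langle Z\rangle_s}{\dd s}=\begin{pmatrix}\xi_s^2\sigma_s^2&\xi_s\sigma_s\beta_s\\ \xi_s\sigma_s\beta_s&\tau_s^2\end{pmatrix}.
\]
By \eqref{bdg} we have $\xi=O(1)$, so \eqref{bdg} also holds for integrals with respect to $Z$.

Let $\psi(y)=(1-|y-1|)_+$ be the tent function on $[0,2]$, let $\psi'$ be its right derivative, and put $g=(-\psi',\psi)^T$. For $x\ge0$, the autocorrelation of $\psi$ is the cubic B-spline
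\[
\rho(x)=\int\psi(y+x)\psi(y)\,\dd y=\tfrac16(2-x)_+^3-\tfrac23(1-x)_+^3 .
\]
Differentiation under the integral shows that
\[
K(x):=\int g(y+x)g(y)^T\dd y=\begin{pmatrix}-\rho''(x)&-\rho'(x)\\ \rho'(x)&\rho(x)\end{pmatrix}.
\]
Thus $K$ is Lipschitz on $[0,\infty)$, vanishes on $[2,\infty)$ and satisfies $K(0)=\diag(2,2/3)$. Finally, let
\begin{equation}\label{V}
V_s=\big(V^{(1)}_s,V^{(2)}_s\big)^T=h^{-1/2}\int_0^{\us}K\Big(\frac{\us-u}h\Big)\dd Z_u=O(1).
\end{equation}
Then $3V_s^T\dd Z_s=b^n_s\,\dd s+(H^n_s)^T\dd B_s$, where
\[
b^n=3\big(V^{(1)}\xi\mu+V^{(2)}\nu\big),\qquad H^n=3\big(V^{(1)}\xi\sigma+V^{(2)}\beta,\ V^{(2)}\eta\big)^T.
\]
We will prove the expansion
\begin{equation}\label{exp}
\hat R^n_t-\int_0^t\tau_s^2\,\dd s=3\sqrt h\int_0^tV_s^T\dd Z_s+O(h)
\end{equation}
and the limits
\begin{equation}\label{lim}
b^n\wto0,\qquad H^n\wto0,\qquad|H^n|^2\wto\alpha^2 .
\end{equation}
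Theorem \ref{main} follows on dividing \eqref{exp} by $\sqrt h$ and applying Theorem \ref{jac}.

For the functional version in Remark \ref{func}, note that the maximum of the remainder in \eqref{exp} over the $n+1$ grid points has $L^8$ norm at most $Cn^{1/8}h=o(\sqrt h)$. Between grid points, the left-hand side varies by at most $C/n$. Lastly, $\int_0^tb^n_s\,\dd s\to0$ uniformly in $t$ in probability, because its increments are bounded by $|t-t'|^{1/2}\|b^n\|_{L^2[0,1]}$.

\subsection{Proof of \eqref{exp}}

It\^o's formula gives, with integrals over $[(j-1)/n,j/n]$,
\begin{equation}\label{ito}
(\Delta^n_jX)^2=h\int\xi\,\dd X+\int\sigma^2\,\dd s,\qquad
\frac2{h^2}(\Delta^n_jX)^4=h\int\xi^3\,\dd X+3\int\xi^2\sigma^2\,\dd s .
\end{equation}

\emph{The squared increments.} For $i\in\mathbb Z$, put $g_i(s)=g((ns-i)/k)$ and $D_i(t)=\int_0^tg_i(s)^T\dd Z_s$. The function $-\psi'$ equals $-1$ on $[0,1)$ and $1$ on $[1,2)$. The first identity in \eqref{ito} and an integration by parts therefore give
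\[
\hat\sigma^2_{(i+k)/n}-\hat\sigma^2_{i/n}=-\int_0^t\psi'\Big(\frac{ns-i}k\Big)\Big(\xi_s\,\dd X_s+\frac{\sigma_s^2}h\,\dd s\Big)=D_i(t)
\]
for $0\le i\le\lfloor nt\rfloor-2k$. At most $4k$ other indices have $D_i(t)\ne0$, and $D_i(t)=O(\sqrt h)$. So the sum of squares in $\hat R^n_t$ may be extended to all $i\in\mathbb Z$ at a cost of $O(h)$. It\^o's formula for each $D_i^2$ yields
\begin{equation}\label{quad}
\frac1k\sum_{i\in\mathbb Z}D_i(t)^2=\int_0^t\tr\big(K_n(s,s)\Gamma^n_s\big)\dd s+2\int_0^t\Big(\int_0^sK_n(s,u)\,\dd Z_u\Big)^T\dd Z_s,
\end{equation}
where $K_n(s,u)=k^{-1}\sum_ig_i(s)g_i(u)^T$.

For $u\le s$, $K_n(s,u)$ is a Riemann sum of mesh $1/k$ for the integral defining $K((s-u)/h)$. The integrand $y\mapsto g(y+x)g(y)^T$ has total variation bounded uniformly in $x$. Hence
\[
K_n(s,u)=K\Big(\frac{s-u}h\Big)+O(1/k),
\]
and both kernels vanish for $s-u\ge2h$. In particular, the first integral in \eqref{quad} equals $\int_0^t(2\xi_s^2\sigma_s^2+\frac23\tau_s^2)\,\dd s+O(h)$.

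Split the inner integral in \eqref{quad} at $\us$. By \eqref{bdg}, the part over $[\us,s]$ is $O(n^{-1/2})$. As $K$ is Lipschitz, the part over $[0,\us]$ is $\sqrt h\,V_s+O(\sqrt h/k)$. So the inner integral is $\sqrt h\,V_s+O(h)$, and one more use of \eqref{bdg} gives
\begin{equation}\label{sq}
\frac3{2k}\sum_{i=0}^{\lfloor nt\rfloor-2k}D_i(t)^2=3\int_0^t\xi_s^2\sigma_s^2\,\dd s+\int_0^t\tau_s^2\,\dd s+3\sqrt h\int_0^tV_s^T\dd Z_s+O(h).
\end{equation}

\emph{The bias correction.} Each term $(\Delta^n_jX)^4=O(n^{-2})$ with $j\le\lfloor nt\rfloor$ occurs in at most $k$ of the summands $\hat\sigma^4_{i/n}$. All but at most $3k$ of these terms occur in exactly $k$ summands. Together with the second identity in \eqref{ito} and with \eqref{bdg}, this gives
\[
\frac6{k^2}\sum_{i=0}^{\lfloor nt\rfloor-2k}\hat\sigma^4_{i/n}=\frac2{h^2}\sum_{j=1}^{\lfloor nt\rfloor}(\Delta^n_jX)^4+O(1/k)=3\int_0^t\xi_s^2\sigma_s^2\,\dd s+O(h).
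\]
Subtracting this from \eqref{sq} proves \eqref{exp}.\qed

\subsection{Proof of \eqref{lim}}\label{seclim}

\begin{lem}\label{avg}
\textup{(a)} If $F^n\wto F$ and $Y$ is a bounded measurable process, then $F^nY\wto FY$.

\textup{(b)} If $F^n=O(1)$ is progressive and $\sup_{s\ge3h}\big\|\E[F^n_s\mid\F_{s-3h}]\big\|_2\to0$, then $F^n\wto0$.
\end{lem}

\begin{proof}
(a) The claim is clear for $Y_s=\zeta1_{[0,r]}(s)$ with a bounded random variable $\zeta$. Linear combinations of such processes are dense in $L^2(\mathbb P\otimes\dd s)$, and $F^n-F$ is bounded in this space. The Cauchy--Schwarz inequality gives the general case.

(b) Conditioning on $\F_{s-3h}$ shows that $\E[F^n_sF^n_u]\to0$ uniformly over $u\le s-3h$. The strip $|s-u|<3h$ has area at most $6h$. Hence $\E(\int_0^tF^n_s\,\dd s)^2\to0$.
\end{proof}

We apply the lemma first to $\xi$, which varies on the scale $1/n$, and then to $V$, which varies on the scale $h$.

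\emph{Step 1.} Let $q=2\sigma^2/c^2$. If $G=O(1)$ is adapted and $G_s=G_{\us}$ for all $s$, then
\begin{equation}\label{fast}
G\xi\wto0,\qquad G(\xi^2-q)\wto0 .
\end{equation}
Indeed, $\xi_s^2=4h^{-1}\int_{\us}^s\xi\,\dd X+4h^{-2}\int_{\us}^s\sigma^2\,\dd u$ as in \eqref{ito}. By \eqref{bdg} and $nh^2\to c^2$,
\[
\E[\xi_s\mid\F_{\us}]=O(h),\qquad
\E[\xi^2_s\mid\F_{\us}]=\frac4{h^2}(s-\us)\sigma^2_{\us}+O(h)=2n(s-\us)q_{\us}+O(a_n)
\]
with some $a_n\to0$. Since $s-3h\le\us$, Lemma \ref{avg}(b) gives $G\xi\wto0$ and $G_s(\xi_s^2-2n(s-\us)q_{\us})\wto0$. On each interval between grid points, $G_sq_{\us}$ is constant and $2n(s-\us)$ has mean one, so the latter factor may be replaced by $1$. As $q_{\us}=q_s+O(h)$, this proves \eqref{fast}. Taking $G=1$ and using Lemma \ref{avg}(a), we obtain
\begin{equation}\label{gam}
\Gamma^n\wto\Gamma:=\diag(q\sigma^2,\tau^2).
\end{equation}

\emph{Step 2.} We claim that
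\begin{equation}\label{slow}
V\wto0,\qquad VV^T\wto\Lambda:=\int_0^2K(x)\,\Gamma\,K(x)^T\dd x .
\end{equation}
Put
\[
Q_s=\frac1h\int_0^sK\Big(\frac{s-u}h\Big)\Gamma^n_u\,K\Big(\frac{s-u}h\Big)^T\dd u .
\]
Since $K$ is Lipschitz and vanishes on $[2,\infty)$, we have $Q_s-Q_{\us}=O(1/(nh))$. The integrand in \eqref{V} vanishes outside $[s-3h,s]$, and the drift part of $V_s$ is $O(\sqrt h)$. So, using the conditional It\^o isometry for the martingale part,
\[
\E[V_s\mid\F_{s-3h}]=O(\sqrt h),\qquad\E[V_sV_s^T-Q_{\us}\mid\F_{s-3h}]=O(\sqrt h).
\]
Lemma \ref{avg}(b) gives $V\wto0$ and $VV^T-Q\wto0$. By Fubini's theorem and \eqref{gam},
\[
\int_0^tQ_s\,\dd s=\int_0^2K(x)\Big(\int_0^t\Gamma^n_u\,\dd u+O(h)\Big)K(x)^T\dd x\longrightarrow\int_0^t\Lambda_s\,\dd s\qquad\text{in }L^1,
\]
which proves \eqref{slow}.

\emph{Step 3.} We may take $G$ in \eqref{fast} to be any entry of $V$ or of $VV^T$. Thus $V^{(1)}\xi\wto0$, while $V^{(2)}\wto0$ by \eqref{slow}. Lemma \ref{avg}(a) now gives $b^n\wto0$ and $H^n\wto0$. In the same way,
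\[
\tfrac19|H^n|^2=V^T\Gamma^nV=\tr(VV^T\Gamma)+(V^{(1)})^2(\xi^2-q)\sigma^2+2V^{(1)}V^{(2)}\xi\sigma\beta\ \wto\ \tr(\Lambda\Gamma).
\]
Since $\Gamma=\diag(2\sigma^4/c^2,\tau^2)$, the limit is
\[
\tr(\Lambda\Gamma)=\frac{4\sigma^8}{c^4}\int_0^2(\rho'')^2+\frac{4\sigma^4\tau^2}{c^2}\int_0^2(\rho')^2+\tau^4\int_0^2\rho^2 .
\]
We have $\rho(x)=\frac23-x^2+\frac12x^3$ on $[0,1]$ and $\rho(x)=\frac16(2-x)^3$ on $[1,2]$. The three integrals are therefore
\[
1+\frac13=\frac43,\qquad\frac{17}{60}+\frac1{20}=\frac13,\qquad\frac{33}{140}+\frac1{252}=\frac{151}{630}.
\]
Hence $9\tr(\Lambda\Gamma)=\alpha^2$. This proves \eqref{lim} and completes the proof of Theorem \ref{main}.\qed

\subsection{Proof of Theorem \ref{pos}}

Now put $h=M/n$, $r=m/M$ and $\varepsilon=n/(mM)$. The hypotheses say that $h\to0$, $r\to0$ and $\varepsilon=o(\sqrt h)$. Replace the tent by the trapezoid $\psi(y)=(\min\{1,y/r,(1+r-y)/r\})_+$, and set
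\[
g=(-\sqrt r\,\psi',\psi)^T,\qquad\xi_s=\frac2{h\sqrt r}(X_s-X_{\us})=O(\sqrt\varepsilon).
\]
Define $Z$, $\Gamma^n$, $g_i$, $D_i$ and $K_n$ as before, with $M$ in place of $k$. After cancelling common terms, It\^o's formula and integration by parts give, for $0\le i\le\lfloor nt\rfloor-k-l$,
\[
\frac km\big(\hat\sigma^2_{(i+l)/n}-\hat\sigma^2_{i/n}\big)=\frac nm\sum_{j=1}^m\big((\Delta^n_{i+M+j}X)^2-(\Delta^n_{i+j}X)^2\big)=D_i(t).
\]
The first entry of $g_i$ has modulus $r^{-1/2}$ on two intervals of length $rh$ and vanishes elsewhere, so again $D_i(t)=O(\sqrt h)$. Adding at most $4M$ boundary terms, we see that $(1-r/3)\hat T^n_t$ equals the right-hand side of \eqref{quad} up to $O(h)$.

Counting indices gives $K_n^{11}(s,s)=2$. The Riemann sum bound, with $\int\psi\psi'=0$ and $\int\psi^2=1-r/3$, gives
\[
K_n^{12}(s,s)=O(r^{-1/2}/M)=O(\sqrt\varepsilon),\qquad K_n^{22}(s,s)=1-r/3+O(1/M).
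\]
Since $1/M\le\varepsilon$, the first integral in \eqref{quad} is $(1-r/3)\int_0^t\tau_s^2\,\dd s+O(\varepsilon)$.

The kernel $K_n$ is bounded by the Cauchy--Schwarz inequality, and it vanishes for $s-u\ge2h$. By \eqref{bdg}, every term of the iterated integral which contains $\xi$ is thus $O(\sqrt{h\varepsilon})$. In the remaining term, $K_n^{22}(s,u)=(1-(s-u)/h)_++O(r)$, because $\|\psi-1_{[0,1]}\|_{L^1}=r$ and $1/M\le r$. Splitting the inner integral at $\us$ as before, we obtain
\[
h^{-1/2}\Big(\hat T^n_t-\int_0^t\tau_s^2\,\dd s\Big)=2\int_0^tV_s\,\dd\sigma_s^2+o_{\mathbb P}(1),\qquad
V_s=h^{-1/2}\int_0^{\us}\Big(1-\frac{\us-u}h\Big)_+\dd\sigma_u^2 .
\]
Lemma \ref{avg} and Step 2 of Section \ref{seclim} use no property of $h$ beyond $h\to0$ and $nh\to\infty$. With the scalar kernel $(1-x)_+$, and with $\tau^2$ in place of $\Gamma^n$ and $\Gamma$, that step gives $V\wto0$ and $V^2\wto\tau^2/3$. By Lemma \ref{avg}(a), the processes $V\nu$, $V\beta$ and $V\eta$ all tend to zero in the sense of $\wto$, and $4V^2\tau^2\wto\frac43\tau^4$. Theorem \ref{jac} now gives \eqref{clt2}.\qed

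\end{document}
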